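# Flat coordinates, Kovalevskaya exponents and stable manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The zero level surface of a quasihomogeneous integrable Hamiltonian system is studied on the weighted blow-up of the origin. Chiba proved that, near the fixed point given by a lowest balance, this surface is the stable manifold. A short proof is obtained by expanding the Euler vector field in the Hamiltonian vector fields. The coefficients are coordinates in which the flow on the surface is diagonal. The same coordinates give a criterion for the existence of a lowest balance, and the global decomposition of the level surface for 4-dim autonomous Painlevé equations.

**Keywords**: Painlevé equation; quasihomogeneous vector field; Kovalevskaya exponent; stable manifold

## 1 Introduction

The leading terms of solutions of a polynomial Painlevé equation at movable poles are governed by an autonomous quasihomogeneous system. For the first Painlevé equation, its Hamiltonian is $H=p^2/2-2q^3$ with $\deg(q,p)=(2,3)$. The Hamiltonian vector field and the generator of the scaling are

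$$X=p\,\partial_q+6q^2\partial_p,\qquad E=2q\,\partial_q+3p\,\partial_p .$$

Both are tangent to the curve $H=0$, where $E=-\tau X$ with $\tau=-2q/p$. Along the solution $(q,p)=(z^{-2},-2z^{-3})$ we have $\tau=z$. Thus the time variable is recovered from $E$ and $X$ without integration. The purpose of this paper is to use this observation in any dimension.

Chiba [1] studied quasihomogeneous systems through the vector field induced on the weighted blow-up of the origin. He identified its fixed points with balances (leading coefficients of Laurent series solutions), and its eigenvalues with Kovalevskaya exponents. His main theorem [1, Thm. 4.9] concerns $m$ commuting Hamiltonians on $\mathbb C^{2m}$. If their differentials are independent at a balance, then their common zero set is locally the stable manifold of the corresponding fixed point. Such a balance is called lowest.

The proof in [1], the only one known to us, is a dimension count. It combines a comparison of the Jacobi and Kovalevskaya matrices, Yoshida's theorem on degrees of first integrals [9], the symplectic pairing of exponents, and the stable manifold theorem. The proof below needs none of these four results. It uses the inverse function theorem and one Lie bracket, and it gives the exponents as a by-product.

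Several ingredients have precedents. That a commuting vector field produces a negative exponent is known; see Kozlov [6] and Chiba [3, Prop. 3.1]. We use the underlying commutation relation on the whole level surface rather than at one point. Obtaining first integrals from linear relations among symmetries is a classical idea of Lie; see [8] for a recent account of Lie's method for the pair $E,X$. The equation for $H_j$ in (3.4) appears in the proof of [1, Prop. 4.7]. For the Mumford system, the zero level surface and its rational solutions were described by Inoue, Vanhaecke and Yamazaki [5] by means of generalized Jacobians.

In Section 2, the blow-up is recalled and the correspondence between balances and fixed points is derived. In Section 3, the main theorem is proved; only the definitions and Eq. (2.2) are needed from Section 2.

The remaining sections are complements. In Section 4, it is shown that a lowest balance exists if and only if the differentials are independent at some point of the level surface, provided the origin is the only equilibrium. Existence is known for hyperelliptically separable systems [4] and is left open in general in [1]; see [3] for an approach starting from a principal balance. The decomposition stated in the examples of [1] is then proved. In Section 5, a short derivation of the lists of regular weights in [1] is added.

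## 2 Blow-up and Kovalevskaya exponents

Fix positive integers $w_1,\dots,w_N$, and put

$$\lambda^wx=(\lambda^{w_1}x_1,\dots,\lambda^{w_N}x_N),\qquad E=\sum_i w_ix_i\frac{\partial}{\partial x_i}.$$

Consider a polynomial system $dx/dz=X(x)$ on $\mathbb C^N$, with $X=(f_1,\dots,f_N)$, such that

$$X(\lambda^wx)=\lambda\cdot\lambda^wX(x),\qquad\text{equivalently}\qquad [E,X]=X. \tag{2.1}$$

A *balance* is a point $c\ne0$ with $X(c)=-E(c)$. Its *Kovalevskaya exponents* are the eigenvalues of the Jacobi matrix $K(c)$ of $X+E$ at $c$. The following assumption is used only where it is mentioned.

**(S)** $X$ vanishes only at the origin.

Let $\pi:B\to\mathbb C^N$ be the weighted blow-up of the origin. A chart is obtained from a hyperplane $\Sigma=\{u_i=\gamma\}$ with $\gamma\neq0$ by

$$x=r^wu,\qquad (r,u)\in\mathbb C\times\Sigma ,$$

modulo an action of $\mathbb Z_{w_i}$. As in [1], local statements are made in the coordinates $(r,u)$. Note that $E$ is transverse to $\Sigma$. The points of the exceptional divisor $D=\{r=0\}$ are the $\mathbb C^*$-orbits in $\mathbb C^N\setminus\{0\}$. We write $\mathrm P(c)\in D$ for the orbit of $c$.

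Substituting $x=r^wu$ and putting $dt=r\,dz$, we obtain $\dot u+(\dot r/r)E(u)=X(u)$, where the dot is $d/dt$. Since $\dot u_i=0$, the induced vector field is

$$\dot r=-g(u)\,r,\qquad \dot u=X(u)+g(u)E(u),\qquad g:=-\frac{f_i}{w_i\gamma}. \tag{2.2}$$

The substitution $(r,u)\mapsto(r/\lambda,\lambda^wu)$ multiplies $\gamma$ by $\lambda^{w_i}$ and the vector field by $\lambda$. Hence the choice of $\gamma$ is a normalization of time. Near a balance $c$ we always take $\gamma=c_i\ne0$, so that

$$\mathrm P(c)=(0,c),\qquad g(c)=1 .$$

The eigenvalue in the $r$-direction is then $-1$, as in [1]. Stability refers to real $t\to+\infty$.

**Proposition 2.1** ([1, Lemma 4.1, Prop. 4.2]). Under (S), the map $c\mapsto \mathrm P(c)$ is a bijection from the balances to the fixed points on $B$. The eigenvalues at $\mathrm P(c)$ are the Kovalevskaya exponents of $c$.

**Proof.** Clearly $\mathrm P(c)$ is fixed. At any fixed point we have $X(u)=-gE(u)$, so $g\ne0$ by (S), and hence $r=0$. By (2.1), $\lambda^wu$ is a balance exactly when $\lambda=1/g$. This proves the bijection.

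Writing $\dot u=(X+E)+(g-1)E$, we see that its linear part at $c$ is $v\mapsto K(c)v+dg(v)E(c)$. The identity $[E,X+E]=X$ at $c$ reads $K(c)E(c)=-E(c)$. Thus the linear part is the map induced by $K(c)$ on $\mathbb C^N/\mathbb CE(c)\simeq T_c\Sigma$. The remaining eigenvalue $-1$ comes from $r$. $\Box$

## 3 The level surface at a lowest balance

Let $x=(q,p)\in\mathbb C^{2m}$ have positive integer weights $w=(a_1,\dots,a_m,b_1,\dots,b_m)$. Let $H_1,\dots,H_m$ be polynomials with Hamiltonian vector fields $X_1,\dots,X_m$. We apply Section 2 to $X=X_1$ under the following assumptions.

**(H0)** $\{H_i,H_j\}=0$ for all $i,j$.

**(H1)** $H_j(\lambda^wx)=\lambda^{h_j}H_j(x)$ for all $j$.

**(H2)** $a_j+b_j=h_1-1$ and $h_j\ge h_1$ for all $j$.

Put $d_j=h_j-h_1+1$, so that $d_j\ge d_1=1$. The polynomials $\partial H_j/\partial p_i$ and $\partial H_j/\partial q_i$ have degrees $a_i+d_j$ and $b_i+d_j$. Hence the assumptions give

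$$X_iH_j=0,\qquad [X_i,X_j]=0,\qquad EH_j=h_jH_j,\qquad [E,X_j]=d_jX_j. \tag{3.1}$$

Define

$$V=\{H_1=\dots=H_m=0\},\qquad V^\circ=\{x\in V\mid dH_1,\dots,dH_m\text{ are independent at }x\}.$$

Every balance lies in $V$, because $h_jH_j(c)=(EH_j)(c)=-(X_1H_j)(c)=0$. It is called *lowest* if it lies in $V^\circ$.

Let $\widetilde V\subset B$ be the closure of $\pi^{-1}(V\setminus\{0\})$. Since $H_j(r^wu)=r^{h_j}H_j(u)$, it is given on a chart by $H_1(u)=\dots=H_m(u)=0$.

By (3.1), the fields $X_1,\dots,X_m$ form a frame of the $m$-dim manifold $V^\circ$, and $E$ is tangent to it. We may therefore define holomorphic functions $\tau_1,\dots,\tau_m$ on $V^\circ$ by

$$E=-\sum_{j=1}^m d_j\tau_jX_j. \tag{3.2}$$

**Lemma 3.1.** On $V^\circ$ we have

$$X_i\tau_j=\delta_{ij},\qquad E\tau_j=-d_j\tau_j. \tag{3.3}$$

**Proof.** The bracket of (3.2) with $X_i$ is $d_iX_i=\sum_jd_j(X_i\tau_j)X_j$, which gives the first equality. Applying (3.2) to $\tau_j$ then gives the second. $\Box$

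**Theorem 3.2** ([1, Thm. 4.9]). Suppose (H0) to (H2), and let $c$ be a balance at which $dH_1,\dots,dH_m$ are linearly independent. Then $\mathrm P(c)$ is a hyperbolic fixed point with eigenvalues $-d_1,\dots,-d_m,h_1,\dots,h_m$. It has a neighborhood $U$ in which its local stable manifold satisfies

$$W_s(\mathrm P(c))\cap U=\widetilde V\cap U .$$

**Proof.** Since $E(c)=-X_1(c)$, Eq. (3.2) gives $\tau(c)=(1,0,\dots,0)$. Extend $\tau_2,\dots,\tau_m$ holomorphically, in any way, to a neighborhood of $c$ in $\mathbb C^{2m}$. By (3.3), the common kernel of $dH_1,\dots,dH_m,d\tau_2,\dots,d\tau_m$ at $c$ is spanned by $X_1(c)=-E(c)$, which is transverse to $\Sigma$. Hence

$$r,\quad \tau_2(u),\dots,\tau_m(u),\quad H_1(u),\dots,H_m(u)$$

are coordinates centered at $\mathrm P(c)$. Let $U$ be a small polydisc in these coordinates on which $\operatorname{Re}g>1/2$. Since $\dot u=X_1+gE$, Eqs. (3.1) and (3.3) yield

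$$\begin{aligned}
&\dot r=-g\,r,\qquad \dot H_j=h_j\,g\,H_j&&\text{on }U,\\
&\dot\tau_j=-d_j\,g\,\tau_j\quad(j\ge2)&&\text{on }\widetilde V\cap U .
\end{aligned} \tag{3.4}$$

If some $H_j(u)$ is initially nonzero, its modulus grows at least like $e^{t/2}$, so the orbit leaves $U$. If all $H_j(u)$ are initially zero, they remain zero, and $|r|,|\tau_2|,\dots,|\tau_m|$ decrease at least like $e^{-t/2}$. The orbit then stays in $U$ and tends to $\mathrm P(c)$. This proves the equality.

Finally, (3.4) shows that the Jacobi matrix at $\mathrm P(c)$ is triangular. Since $g(c)=1$, its diagonal entries are the stated eigenvalues. $\Box$

**Remark.** The assumption (S), imposed in [1], is not needed. In the arXiv version of [1], the intersections with $U$ are misprinted as unions.

**Example 3.3.** The autonomous part of the 4-dim first Painlevé equation $(\mathrm P_{\rm I})_2$ is given by

$$\begin{aligned}
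H_1&=2p_1p_2+3p_2^2q_1+q_1^4-q_1^2q_2-q_2^2,\\
H_2&=p_1^2+2p_1p_2q_1-q_1^5+p_2^2q_2+3q_1^3q_2-2q_1q_2^2,
\end{aligned}$$

with $w=(2,4,5,3)$ and $(h_1,h_2)=(8,10)$. At the balance $c=(3,0,27,-3)$, the $q$-components of $X_1$ and $X_2$ are $(-6,0)$ and $(36,162)$. Hence $c$ is lowest, and its exponents are $-1,-3,8,10$. The flow on $\widetilde V$ near $\mathrm P(c)$ is $\dot r=-gr$, $\dot\tau_2=-3g\tau_2$.

## 4 Decomposition of the level surface

The functions $\tau_j$ are defined on all of $V^\circ$, and they are rational by Cramer's rule. This leads to a global version of Theorem 3.2. Note that $V^\circ$ and $V\setminus V^\circ$ are invariant under the scaling. They are also invariant under the local flows of the $X_j$, which preserve every $H_k$.

**Theorem 4.1.** Suppose (H0) to (H2) and (S). Let $x(z)$ be a solution of $dx/dz=X_1(x)$ with $x(1)\in V^\circ$.

(i) The solution is algebraic, and on each branch $z^wx(z)$ tends to a lowest balance as $z\to\infty$. In particular, a lowest balance exists if and only if $V^\circ\ne\emptyset$.

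(ii) If the Kovalevskaya exponents of all balances are integers, the solution is rational.

**Proof.** (i) By (3.3), the solution lies on the algebraic curve in $V^\circ$ on which $\tau_2,\dots,\tau_m$ take their initial values. Along the solution, $z$ equals the rational function $\tau_1$ up to an additive constant. Hence $x(z)$ is algebraic.

Take a branch at $z_0\in\mathbb C\cup\{\infty\}$. Put $\zeta=z-z_0$ if $z_0$ is finite, and $\zeta=z$ otherwise. By the Puiseux expansion, there is $\rho\in\mathbb Q$ such that $y=(\zeta^\rho)^wx$ has a finite limit $c\ne0$ at $z_0$. By (2.1),

$$\zeta\frac{dy}{d\zeta}=\rho E(y)+\zeta^{1-\rho}X_1(y). \tag{4.1}$$

The left side tends to zero, whereas $E(c)\neq0$ and, by (S), $X_1(c)\neq0$. Thus either $\rho=1$ and $c$ is a balance, or $\zeta^{1-\rho}\to0$ and $\rho=0$. The second case requires $z_0$ to be finite.

Let $z_0=\infty$, so that $y=z^wx(z)\in V^\circ$ tends to a balance $c$. Put $\sigma=\tau-(1,0,\dots,0)$. Eq. (3.3) gives

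$$\sigma_j(y(z))=z^{-d_j}\sigma_j(x(1))\longrightarrow0. \tag{4.2}$$

Let $\Phi_s=\exp(\sum s_jX_j)$ be the joint flow, defined near $c$ for small $s\in\mathbb C^m$. Since $X_j=\partial/\partial\sigma_j$ on $V^\circ$, the point $\Phi_{-\sigma(y(z))}(y(z))\in V^\circ$ is independent of $z$ for large $z$. It tends to $c$, so it equals $c$. Therefore $c\in V^\circ$.

(ii) Let $z_0$ be finite, so that $\rho=0$ or $1$. Suppose that $y$ has a term with a noninteger exponent, and let $v\zeta^\kappa$ be the first one. The coefficient of $\zeta^\kappa$ in (4.1) gives $\kappa v=0$ if $\rho=0$, and $\kappa v=K(c)v$ if $\rho=1$. Both are impossible. Thus the algebraic function $x(z)$ has no finite branch point, and it is rational. $\Box$

The vector fields (2.2) on different charts differ by nonconstant complex factors, so real $t$ has no global meaning. We therefore define global stable manifolds by the original time $z$.

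Let $W(c)$ be the set of initial values whose solution is rational and satisfies $z^wx(z)\to c$ as $z\to\infty$. On $B$, such a solution tends to $\mathrm P(c)$. The sets $W(c)$ are disjoint, lie in $V$, and are invariant under the flow and the scaling. The *global stable manifold* $\widetilde W(c)\subset B$ is given on each chart by $\{(r,u)\mid u\in W(c)\}$.

**Corollary 4.2.** Suppose (H0) to (H2) and (S) with $m=2$. Assume that all Kovalevskaya exponents are integers and that $V^\circ$ is dense in $V$. Then

$$\widetilde V=\bigsqcup_c\widetilde W(c).$$

If $c$ is lowest, $W(c)$ is an open neighborhood of $c$ in $V^\circ$. Otherwise it is the $\mathbb C^*$-orbit of $c$.

**Proof.** By Theorem 4.1, the sets $W(c)$ with $c$ lowest cover $V^\circ$.

The invariant algebraic set $V\setminus V^\circ$ has dimension at most one, so it consists of the origin and finitely many $\mathbb C^*$-orbits. On each orbit, $X_1$ is a nonzero multiple of $E$. As in Proposition 2.1, the orbit contains a unique balance $c$. Its solutions are $(z-z_0)^{-w}c$, so it lies in $W(c)$. This proves the decomposition and the last assertion.

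Let $c$ be lowest. If $x(1)$ lies in a small $\sigma$-polydisc about $c$, then by (4.2), $z^wx(z)$ stays there for real $z\ge1$ and tends to $c$. Hence $W(c)$ contains this polydisc. Every point of $W(c)$ is carried into it by the flow and the scaling, so $W(c)$ is open in $V^\circ$. $\Box$

**Example 4.3.** We apply the corollary to the systems of [1, Examples 4.10–4.14]. Besides Example 3.3, they are the following three systems and three direct products.

$(\mathrm P_{\text{II-1}})_2$, with $w=(1,3,4,2)$:
$$H_1=2p_1p_2-p_2^3-p_1q_1^2+q_2^2,\qquad H_2=p_1(-p_1+p_2^2+p_2q_1^2+2q_1q_2).$$

$(\mathrm P_{\text{II-2}})_2$, with $w=(1,2,3,2)$:
$$\begin{aligned}H_1&=p_1p_2-p_1q_1^2-2p_1q_2+p_2q_1q_2+q_1q_2^2,\\ H_2&=p_1^2-p_1p_2q_1+p_2^2q_2-2p_1q_1q_2-p_2q_2^2+q_1^2q_2^2.\end{aligned}$$

$(\mathrm P_{\rm IV})_2$, with $w=(1,1,2,2)$:
$$H_1=p_1^2+p_1p_2-p_1q_1^2+p_2q_1q_2-p_2q_2^2,\qquad H_2=p_2(p_1q_1-2p_1q_2-p_2q_2+q_1q_2^2).$$

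All of them satisfy (H0) to (H2) and (S). We take their exponents, which are all integers, from [1, Table 5]. It remains to check that $V^\circ$ is dense.

For the direct products, $V=C\times C$ with a plane curve $C$, and $V^\circ=(C\setminus\{0\})^2$ is dense.

For the other four systems, let $L$ be the hyperplane in Table 1. Each irreducible component of $V$ contains the origin and has dimension at least two, so it meets $L\setminus\{0\}$. It is therefore enough to show that $H_1|_L$ and $H_2|_L$ have independent differentials at their nonzero common zeros.

| | $L$ | $H_1$ on $L$ | $H_2$ on $L$ |
|---|---|---|---|
| $(\mathrm P_{\rm I})_2$ | $q_1=0$ | $2p_1p_2-q_2^2$ | $p_1^2+p_2^2q_2$ |
| $(\mathrm P_{\text{II-1}})_2$ | $q_1=0$ | $2p_1p_2-p_2^3+q_2^2$ | $p_1(p_2^2-p_1)$ |
| $(\mathrm P_{\text{II-2}})_2$ | $q_1=0$ | $p_1(p_2-2q_2)$ | $p_1^2+p_2q_2(p_2-q_2)$ |
| $(\mathrm P_{\rm IV})_2$ | $q_1=2q_2$ | $p_1^2+p_1p_2+(p_2-4p_1)q_2^2$ | $p_2q_2(2q_2^2-p_2)$ |

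Table 1: Restrictions of the Hamiltonians to a hyperplane.

This holds because, away from the origin, the equations are solved with simple roots only:

- In the first row, $p_2\ne0$, $p_1=q_2^2/(2p_2)$ and $q_2(q_2^3+4p_2^4)=0$.
- In the second, $p_2\ne0$ and $(p_1,q_2^2)=(0,p_2^3)$ or $(p_2^2,-p_2^3)$.
- In the third, either $p_1=p_2q_2(p_2-q_2)=0$, or $p_2=2q_2$ and $p_1^2=-2q_2^3$.
- In the fourth, $q_2=0$, $p_2=0$ or $p_2=2q_2^2$. Then $H_1$ is a quadratic in $p_1$ with nonzero discriminant $p_2^2$, $16q_2^4$ or $-4q_2^4$, respectively.

Hence $\widetilde V$ is the disjoint union of the stable manifolds for all seven systems.

## 5 Classification of regular weights

This section is independent of the preceding ones. Put $[k]=T^k-1$. Following [1], which adapts a notion of Saito [7], positive integers $(a_1,\dots,a_n,b_1,\dots,b_n;h)$ form a *regular weight* if the following hold.

**(W1)** The smallest of the $a_i,b_i$ is $1$ or $2$.

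**(W2)** $a_i+b_i=h-1$ for all $i$.

**(W3)** $\chi=\prod_i[h-a_i][h-b_i]/([a_i][b_i])$ is a polynomial.

**Proposition 5.1.** For a regular weight, the multiset $\{a_i,b_i\}$ is a sum of intervals $\{j,j+1,\dots,h-1-j\}$ with $1\le j<h/2$. Each interval contributes the factor $[h-j]/[j]$ to $\chi$.

**Proof.** Let $\mu_k$ be the multiplicity of $k$, and put $\nu_k=\mu_k-\mu_{k-1}$. By (W2), $\mu_k=\mu_{h-1-k}$, and hence $\nu_{h-k}=-\nu_k$. Therefore

$$\chi=\prod_{k\ge1}\left(\frac{[k+1]}{[k]}\right)^{\mu_k}=\prod_{1\le j<h/2}\left(\frac{[h-j]}{[j]}\right)^{\nu_j}.$$

Since $h-j>h/2$, the order of $\chi$ at a primitive $(h-j)$-th root of unity is $\nu_j$. Thus $\nu_j\ge0$, and we take the $j$-th interval $\nu_j$ times. $\Box$

The lengths $h-2j$ form a partition of $2n$ into parts of equal parity. If $\ell$ is the largest part, (W1) says that $h=\ell+2$ or $h=\ell+4$. Table 2 contains all candidates for $n\le3$. The unmarked entries are exactly the $3$, $6$ and $9$ regular weights of [1, Props. 2.1, 2.2, 2.4].

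| partition | $\chi$ for $h=\ell+2$ | $\chi$ for $h=\ell+4$ |
|---|---|---|
| $1+\dots+1$ | $([2]/[1])^{2n}$ | $([3]/[2])^{2n}$ † |
| $2+\dots+2$ | $([3]/[1])^n$ | $([4]/[2])^n$ |
| $2n$ | $[2n+1]/[1]$ | $[2n+2]/[2]$ |
| $3+1$ | $[4][3]/([1][2])$ | $[5][4]/([2][3])$ † |
| $5+1$ | $[6][4]/([1][3])$ | $[7][5]/([2][4])$ † |
| $4+2$ | $[5][4]/([1][2])$ | $[6][5]/([2][3])$ |
| $3+3$ | $([4]/[1])^2$ | $([5]/[2])^2$ † |
| $3+1+1+1$ | $[4][3]^3/([1][2]^3)$ † | $[5][4]^3/([2][3]^3)$ † |

Table 2: Entries marked † have a pole at $T=-1$ or $T=e^{2\pi i/3}$. The others are polynomials.
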